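\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title{On the geometric ergodicity of the affine invariant ensemble sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stretch-move ensemble sampler of Goodman and Weare, the algorithm behind the package \texttt{emcee}. With $N\geq d+2$ walkers in $\R^d$, it is shown to have a spectral gap that is bounded below uniformly over all log-concave targets. The same holds for convex measures with polynomial tails, such as Student laws, and for bounded perturbations of these. For the two-group scheme of \texttt{emcee} the bound does not depend on $N$ either. For log-concave targets we obtain geometric convergence in total variation from every non-degenerate ensemble, with an explicit dependence on that ensemble.

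Parts of the proofs resemble a method devised for Markov chains in random environments, with the ensemble in the role of the environment.
\end{abstract}

\section{Introduction}

The ensemble sampler of \cite{gw}, implemented in \cite{emcee}, is a standard tool of Bayesian computation in the physical sciences. It moves a population of \emph{walkers} by stretching one of them towards or away from another, so it commutes with affine changes of coordinates. On the strength of John's theorem, it was suggested in \cite{gw} that such a sampler should be uniformly effective over all convex bodies of a given dimension. As far as we know, no rate of convergence has been proved for it, even for a Gaussian target. The difficulty is that the proposals degenerate when the ensemble collapses or flattens.

Convergence without a rate was studied in \cite{rg} for the related adaptive direction samplers. The behaviour of the stretch move in high dimensions is examined in \cite{chen,hgb}. The closest rigorous results concern a diffusion analogue, the ensemble Langevin dynamics, whose ergodicity was shown in \cite{gnr}. Tan and Chen \cite{tc} describe geometric ergodicity of affine invariant samplers as a basic open question. They establish it for that diffusion and for some variants of it, when the potential has a bounded Hessian and is strongly convex outside a ball.

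Here we answer the question for the stretch move itself and prove the uniformity suggested in \cite{gw}. No smoothness of the target is needed, heavy tails are allowed, and our condition on the number of walkers is optimal.

Our notion of the size of an ensemble is modelled on the work of Gerencs\'er and R\'asonyi \cite{gr} on Markov chains in random environments. They assign a ``size'' to each state of the environment, let the small set estimates deteriorate with the size, and pay for large sizes by a tail estimate. For us the environment of a walker is the ensemble. It is not exogenous, so the theorems of \cite{gr} do not apply, and a direct use of the tail estimate would not give a geometric rate. We apply a tail estimate to the \emph{part of the target that is visible from the current ensemble}. This turns it into a drift estimate, see Lemma \ref{drift}.

Results are stated in Section \ref{main} and illustrated in Section \ref{ex}. Section \ref{comp} develops a comparison tool. The theorems are proved in Sections \ref{gap}, \ref{erg1} and \ref{erg2}.

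\section{Main results}\label{main}

Let $\pi$ be a probability density on $\R^d$, the \emph{target}. An \emph{ensemble} is an $N$-tuple $x=(x_1,\ldots,x_N)$ of points of $\R^d$. Set
\[
\Pi(x):=\prod_{i=1}^N\pi(x_i),\qquad \pi_*(x):=\min_i\pi(x_i).
\]
A density and the corresponding measure are denoted by the same letter. The symbols $\langle\cdot,\cdot\rangle$, $\Vert\cdot\Vert_2$ and $\Var$ refer to $L^2(\Pi)$, and $\dtv(\mu,\nu):=\sup_B|\mu(B)-\nu(B)|$.

Fix $a>1$ and put $b:=\ln a$. For $k\neq j$ and $s\in\R$, let $A_{kj}(s)x$ be the ensemble obtained from $x$ by replacing $x_k$ with
\[
x_j+e^s(x_k-x_j).
\]
The \emph{stretch move} of walker $k$ with partner $j$ draws $s$ from the density proportional to $e^{s/2}$ on $[-b,b]$. Equivalently, $z=e^s$ has density proportional to $z^{-1/2}$ on $[1/a,a]$. The proposal $y=A_{kj}(s)x$ is accepted with probability
\begin{equation}\label{acc}
\min\{1,\ e^{(d-1)s}\Pi(y)/\Pi(x)\}.
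\end{equation}
Call the resulting kernel $P_{kj}$. The measure $\min\{e^{s/2}\Pi(x),e^{(d-1/2)s}\Pi(y)\}\,dx\,ds$ is invariant under $(x,s)\mapsto(y,-s)$, so $P_{kj}$ is reversible with respect to $\Pi$.

The admissible partners are given by an undirected graph on $\{1,\ldots,N\}$, whose adjacency relation is written $k\sim j$. Let $P_k$ be the average of $P_{kj}$ over $j\sim k$. One iteration of the sampler, a \emph{sweep}, has the kernel
\[
P:=P_1P_2\cdots P_N.
\]
The complete graph gives the algorithm of \cite{gw}. The complete bipartite graph on two halves of the ensemble gives that of \cite{emcee}.

\begin{assumption}\label{walkers} (Condition on the ensemble) The graph is connected and $N\geq d+2$.
\end{assumption}

For $\alpha>0$, let $\mathcal{C}_\alpha$ be the set of Borel probability densities of the form $\varphi^{-(d+\alpha)}$ with $\varphi:\R^d\to(0,\infty]$ convex. These are convex measures in the sense of \cite{borell}. A log-concave density belongs to $\mathcal{C}_\alpha$ for every $\alpha$.

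\begin{assumption}\label{convex} (Convexity condition) There are $\alpha>0$, $\beta\geq1$ and $\pi_0\in\mathcal{C}_\alpha$ such that $\pi_0/\beta\leq\pi\leq\beta\pi_0$.
\end{assumption}

Our first result is a Poincar\'e inequality whose constant does not otherwise depend on the target.

\begin{theorem}\label{poincare} Under Assumptions \ref{walkers} and \ref{convex}, there is $\gamma_0=\gamma_0(d,N,a,\alpha,\beta)>0$ such that
\begin{equation}\label{poi}
\sum_{k=1}^N\langle f,(I-P_k)f\rangle\geq\gamma_0\Var(f),\quad f\in L^2(\Pi).
\end{equation}
\end{theorem}

This is a spectral gap for the sampler that updates a randomly chosen walker. To treat the sweep we need some more notation. With $\bar x$ the mean of the walkers, set
\[
\Sigma(x):=\sum_{i=1}^N(x_i-\bar x)(x_i-\bar x)^T,\qquad v(x):=\sqrt{\det\Sigma(x)}.
\]
Let $\Omega:=\{v>0\}$ be the set of ensembles that lie in no hyperplane. The set $\Omega_+:=\Omega\cap\{\Pi>0\}$ is absorbing and has full measure. We take it as the state space.

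\begin{theorem}\label{sweep} Under Assumptions \ref{walkers} and \ref{convex}, there is $\gamma=\gamma(d,N,a,\alpha,\beta)>0$ such that
\begin{equation}\label{contr}
\Vert Pf\Vert_2\leq(1-\gamma)\Vert f\Vert_2\quad\mbox{whenever }\int f\,d\Pi=0.
\end{equation}
Hence, for every initial law $\mu$ with a density $h\in L^2(\Pi)$ with respect to $\Pi$,
\begin{equation}\label{warm}
\dtv(\mu P^t,\Pi)\leq\Vert h\Vert_2(1-\gamma)^t,\quad t\in\mathbb{N}.
\end{equation}
Moreover, $P$ is geometrically ergodic: there is $\rho<1$ such that $\sup_t\rho^{-t}\dtv(P^t(x,\cdot),\Pi)<\infty$ for $\Pi$-almost every $x$.
\end{theorem}

In practice $N$ is large, so the next statement is of interest.

\begin{theorem}\label{many} If the graph is complete bipartite with two parts of equal size, then $\gamma$ in Theorem \ref{sweep} can be chosen independently of $N$.
\end{theorem}

\begin{remark}{\rm By \eqref{contr}, all integrated autocorrelation times are at most $2/\gamma$. Thus, for the stationary chain $X_t=(X_{t,1},\ldots,X_{t,N})$ and $g\in L^2(\pi)$,
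\[
E\left|\frac{1}{NT}\sum_{t=1}^T\sum_{k=1}^Ng(X_{t,k})-\int g\,d\pi\right|^2\leq\frac{2\Var_\pi(g)}{\gamma NT}.
\]
The bound \eqref{contr} passes to mixtures of kernels, so the two halves may be redrawn at each iteration.}
\end{remark}

The \emph{size} of an ensemble, relative to $\pi$, is
\[
\Vert x\Vert=\Vert x\Vert_\pi:=\frac{1}{\pi_*(x)v(x)}\in(0,\infty].
\]
As in \cite{gr}, this is not a norm but a measure of how extreme the environment is. It is large when the ensemble is nearly flat or when some walker is far out in the tails. It does not change when the same invertible affine map is applied to the walkers and to the measure $\pi$.

\begin{theorem}\label{every} Let Assumptions \ref{walkers} and \ref{convex} hold with $\pi_0$ log-concave. There are $c,C>0$, depending only on $d,N,a,\beta$, such that
\[
\dtv(P^t(x,\cdot),\Pi)\leq C\Vert x\Vert e^{-ct},\quad x\in\Omega_+,\ t\in\mathbb{N}.
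\]
\end{theorem}

\begin{remark}{\rm Fewer than $d+2$ walkers do not suffice for \eqref{poi}. For $N\leq d$ the moves preserve the affine hull of the ensemble. For $N=d+1$ they preserve the orientation of the labelled simplex.

Some polynomial moment of $\pi$ is necessary, too. The function $F(x)=\ln(1+\max_i|x_i|)$ changes by at most $c=\ln(1+2a)$ in one move. For large $u$, \eqref{poi} applied to $1_{\{F>u\}}$ gives $N\Pi(u<F\leq u+c)\geq\gamma_0\Pi(F>u)/2$. So $F$ has an exponential tail.}
\end{remark}

\begin{remark}{\rm Our constants come partly from a compactness argument, and we do not estimate their dependence on $d$. The studies \cite{chen,hgb} indicate that performance deteriorates as $d$ grows. For heavy-tailed targets we prove geometric convergence from almost every, rather than every, starting point.}
\end{remark}

\section{Examples}\label{ex}

\begin{example}{\rm Take $\beta=1$. The constant $\gamma$ is then the same for all log-concave targets on $\R^d$, in particular for the uniform laws on all convex bodies. This is the uniformity suggested in \cite{gw}.}
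\end{example}

\begin{example}{\rm A flat prior on a compact box, combined with a positive continuous likelihood, gives a posterior that satisfies Assumption \ref{convex}. It may have several modes. It is customary to start the walkers in a small ball \cite{emcee}. If they are independent and uniform in a ball of radius $\varepsilon$ inside the box, then $\Vert h\Vert_2=O(\varepsilon^{-dN/2})$. By \eqref{warm}, the burn-in takes $O(\ln(1/\varepsilon))$ sweeps.}
\end{example}

\begin{example}{\rm The Student density $\pi(u)\propto(1+|u|^2/\alpha)^{-(d+\alpha)/2}$ belongs to $\mathcal{C}_\alpha$. So the ensemble sampler is geometrically ergodic for it, the Cauchy case $\alpha=1$ included. Random walk Metropolis algorithms are not geometrically ergodic for such targets, see \cite{jt}.}
\end{example}

\begin{example}\label{langevin}{\rm Let $N\geq d+2$ and let Assumption \ref{convex} hold. We show at the end of Section \ref{gap} that
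\begin{equation}\label{aldi}
\Var(f)\leq C(d,N,\alpha,\beta)\sum_{k=1}^N\int\nabla_kf^T\,\Sigma\,\nabla_kf\,d\Pi,\quad f\in C^1\cap L^2(\Pi).
\end{equation}
Up to a constant, the right-hand side is the Dirichlet form of the ensemble Langevin dynamics of \cite{gnr,tc}. This form thus has a spectral gap without any bound on the Hessian and without strong convexity.}
\end{example}

\section{Comparison with long jumps}\label{comp}

From now on $c,C$ denote positive constants that may change from line to line. They depend only on $d,N,a,\alpha,\beta$ and on any parameters shown. Define
\[
\mathcal{D}(f):=\sum_{(k,j):\,k\sim j}\int_{-b}^b\int\big(f(A_{kj}(s)x)-f(x)\big)^2\min\{\Pi(x),\Pi(A_{kj}(s)x)\}\,dx\,ds.
\]
By \eqref{acc},
\begin{equation}\label{dir}
\mathcal{D}(f)\leq C\sum_k\langle f,(I-P_k)f\rangle.
\end{equation}
We show here that $\mathcal{D}$ controls jumps between any two ensembles of comparable position and shape. The argument is a path comparison in the spirit of \cite{dsc}.

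Regard an ensemble as an $N\times d$ matrix with rows $x_i$. Let $\mathbb{A}$ be the affine space of $N\times N$ matrices with unit row sums, equipped with the Frobenius norm $|\cdot|$ and with Lebesgue measure. Each $A_{kj}(s)$ is an element of $\mathbb{A}$ with determinant $e^s$. For $A\in\mathbb{A}$, the map $x\mapsto Ax$ has Jacobian $|\det A|^d$ and commutes with affine maps of $\R^d$. If $\bar x=0$ then $\Sigma(Ax)\leq x^TA^TAx\leq|A|^2\Sigma(x)$. Hence, for all $x$,
\begin{equation}\label{vol}
v(Ax)\leq|A|^dv(x).
\end{equation}

Call $x$ \emph{standard} if $\bar x=0$ and $\Sigma(x)=I$. Standard ensembles form a compact subset of $\Omega$, and every $x\in\Omega$ is an affine image of one. If $x$ is standard then its columns are orthonormal and orthogonal to $(1,\ldots,1)$, so $|x_i|<1$ for all $i$. Also,
\begin{equation}\label{hull}
\conv(x)\supset\{u:\ |u|\leq1/(2N)\}.
\end{equation}
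Indeed, for a unit vector $e$ the numbers $x_i\cdot e$ have sum $0$ and sum of squares $1$, so the largest is at least $1/(2N)$. For $x\in\Omega$ set
\[
E_R(x):=\{u\in\R^d:\ |\Sigma(x)^{-1/2}(u-\bar x)|\leq R\},\qquad B_\delta(x):=\{Ax:\ A\in\mathbb{A},\ |A-I|\leq\delta\}.
\]
For standard $x$, the linear map $A-I\mapsto(A-I)x$ is an orthogonal projection followed by an isometry onto $\R^{N\times d}$. In particular, $B_\delta(x)$ is then the Euclidean ball of radius $\delta$ around $x$. By an affine change of coordinates we get the following two facts for every $x\in\Omega$.
\begin{itemize}
\item[(F1)] The image of Lebesgue measure on $\{|A-I|\leq2\delta\}$ under $A\mapsto Ax$ has density at least $c(\delta)v(x)^{-N}$ on $B_\delta(x)$.
\item[(F2)] The image of a fixed measure on $\mathbb{A}$ with bounded density and bounded support has density at most a constant times $v(x)^{-N}$.
\end{itemize}

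A \emph{word} is a finite sequence of \emph{letters} $A_{kj}(s)$ with $k\sim j$ and $|s|\leq b/2$. We use the same symbol for a word and for its product. Its \emph{path} from $x$ consists of $x$ and of the ensembles obtained by applying the letters one after another.

\begin{lemma}\label{generate} For each $\varepsilon>0$ there is $\delta>0$ such that every $A\in\mathbb{A}$ with $|A-I|\leq2\delta$ is the product of a word of at most $2N^3$ letters whose partial products are all within $\varepsilon$ of $I$. Furthermore, there is a sequence of edges for which the product, as an $\mathbb{A}$-valued function of the parameters of the letters, has a surjective differential at some point.
\end{lemma}
\begin{proof} Fix a small $\eta>0$. For $k\neq l$, take a shortest path $k=j_0,j_1,\ldots,j_m=l$ in the graph. Apply $A_{j_{m-1}j_m}(-\eta),\ldots,A_{j_1j_2}(-\eta)$, in this order. Walker $j_1$ is now at $\sum_iw_ix_i$, where $w=w^{kl}$ is a probability vector supported on $\{j_1,\ldots,j_m\}$ and $w_l>0$. Apply $A_{kj_1}(s_{kl})$ and then undo the preparatory moves, which do not involve walker $k$. The product of this word is
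\[
I+(e^{s_{kl}}-1)\,\mathbf{e}_k(\mathbf{e}_k-w^{kl})^T,
\]
where $\mathbf{e}_i$ are the coordinate vectors of $\R^N$.

Fix $k$ and order the other vertices by their distance from $k$. The vectors $\mathbf{e}_k-w^{kl}$, $l\neq k$, are then obtained from $\mathbf{e}_k-\mathbf{e}_l$, $l\neq k$, by an invertible triangular matrix. So they form a basis of the vectors with zero sum. Consequently, the product of the above words over all pairs $(k,l)$ has an invertible differential with respect to $(s_{kl})$ at $0$. Choose first $\eta$, then a neighbourhood of $0$, so small that all partial products are within $\varepsilon$ of $I$. The inverse function theorem completes the proof.
\end{proof}

\begin{lemma}\label{connect} Let $O\subset\R^d$ be open and convex. Any two ensembles in $O^N\cap\Omega$ are joined by a word whose path stays in $O^N$.
\end{lemma}
\begin{proof} Being so joined is an equivalence relation, and its classes are open by Lemma \ref{generate}. It remains to see that the open set $O^N\cap\Omega$ is connected. Perturb two of its elements $x,y$ so that any $d+1$ of their $2N$ walkers are affinely independent. Move $x_k$ to $y_k$ along a segment, for one $k$ at a time. The $N-1\geq d+1$ walkers at rest keep the ensemble in $\Omega$.
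\end{proof}

For $R\geq1$ define the affine invariant set
\[
\mathcal{P}_R:=\{(x,y)\in\Omega^2:\ y\in E_R(x)^N,\ v(y)\geq v(x)/R\}.
\]

\begin{lemma}\label{compare} If $\pi\in\mathcal{C}_\alpha$ then
\[
\iint_{\mathcal{P}_R}(f(x)-f(y))^2\,\frac{\min\{\pi_*(x),\pi_*(y)\}^N}{v(x)^N}\,dx\,dy\leq C(R)\mathcal{D}(f).
\]
\end{lemma}
\begin{proof} For a convex set $K\subset\R^d$, define $\mathcal{D}_K$ like $\mathcal{D}$, with $1_{K^N}$ in place of $\Pi$. It suffices to prove
\begin{equation}\label{flat}
\iint_{\mathcal{P}_R\cap(K^N\times K^N)}(f(x)-f(y))^2v(x)^{-N}dx\,dy\leq C(R)\mathcal{D}_K(f).
\end{equation}
Indeed, we may then take $K=\{\pi>h\}$, integrate with respect to $Nh^{N-1}dh$ and use $\pi_*^N\leq\Pi$.

\emph{Step 1: a fixed word.} Write $A=A_{kj}$. Let $|s|\leq b/2$ and suppose that $x,A(s)x\in K^N$. For $s'\in[\min(s,0)-b/2,\min(s,0)]$ we have $A(s')x\in K^N$ by convexity, and both $s'$ and $s'-s$ lie in $[-b,0]$. Insert $f(A(s')x)$ between $f(x)$ and $f(A(s)x)$, average over $s'$, and substitute $y=A(s)x$ in the second term. This gives
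\[
\int_{\{x,A(s)x\in K^N\}}(f(A(s)x)-f(x))^2dx\leq C\mathcal{D}_K(f).
\]
By the Cauchy--Schwarz inequality and changes of variables, every word $W$ with at most $r$ letters satisfies
\begin{equation}\label{word}
\int_{\{\text{the path of $W$ from $x$ stays in }K^N\}}(f(Wx)-f(x))^2dx\leq C(r)\mathcal{D}_K(f).
\end{equation}

\emph{Step 2: short jumps.} Let $\varepsilon,\delta$ be as in Lemma \ref{generate}. Apply \eqref{word} to each $A$ with $|A-I|\leq2\delta$, integrate over $A$ and use (F1). We obtain
\begin{equation}\label{short}
\iint_{\{B_\varepsilon(x)\subset K^N,\ y\in B_\delta(x)\}}(f(x)-f(y))^2v(x)^{-N}dx\,dy\leq C(\delta)\mathcal{D}_K(f).
\end{equation}

\emph{Step 3: a finite list of words.} Let $W_0$ run $N$ times through all the letters $A_{kj}(-b/2)$, $k\sim j$. These are stochastic matrices with positive diagonals and the graph is connected, so all entries of $W_0$ are positive. Hence the path of $W_0$ from $x\in\Omega$ stays in $\conv(x)^N$ and ends in its interior.

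Fix $(x^0,y^0)\in\mathcal{P}_R$ with $x^0$ standard. Let $O$ be the interior of $\conv(x^0,y^0)$, the convex hull of all $2N$ walkers. By Lemma \ref{connect}, $W_0$ can be prolonged, inside $O^N$, to a word $W$ with $Wx^0=W_0y^0$. Choose $\varepsilon$ with $B_\varepsilon(Wx^0)\subset O^N$ and take the corresponding $\delta$. A compact subset of $O$ is contained in $\conv(x,y)$ for all $(x,y)$ near $(x^0,y^0)$. Therefore, for all such pairs,
\begin{equation}\label{props}
\mbox{the path of $W$ from $x$ and the set $B_\varepsilon(Wx)$ lie in $\conv(x,y)^N$,}\qquad W_0y\in B_\delta(Wx).
\end{equation}
Property \eqref{props} is affine invariant, and the pairs in $\mathcal{P}_R$ with $x$ standard form a compact subset of $\Omega^2$. So there is a finite list of triples $(W,\varepsilon,\delta)$, independent of $K$, such that every pair in $\mathcal{P}_R$ satisfies \eqref{props} for one of them.

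\emph{Step 4: conclusion.} Fix a triple, and restrict the integral in \eqref{flat} to the pairs satisfying \eqref{props}. For these, $\conv(x,y)\subset K$. Bound $(f(x)-f(y))^2$ by
\[
3(f(x)-f(Wx))^2+3(f(Wx)-f(W_0y))^2+3(f(W_0y)-f(y))^2.
\]
The integrals $\int1_{\mathcal{P}_R}v(x)^{-N}dy$ and $\int1_{\mathcal{P}_R}v(x)^{-N}dx$ are at most $C(R)$: by affine invariance the fixed ensemble may be taken standard, and then the other one stays in a fixed compact subset of $\Omega$. Thus \eqref{word} handles the first and the third terms. In the second we substitute $(x',y')=(Wx,W_0y)$ and use \eqref{vol} and \eqref{short}.
\end{proof}

\section{Proof of the spectral gap}\label{gap}

Replacing $\pi$ by $\pi_0$ changes $\Var(f)$ and $\mathcal{D}(f)$ by factors of at most $\beta^N$. By \eqref{dir}, it therefore suffices to show that
\begin{equation}\label{goal}
\Var(f)\leq C\mathcal{D}(f)\quad\mbox{when }\pi=\varphi^{-(d+\alpha)}\in\mathcal{C}_\alpha.
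\end{equation}
We assume that $\pi$ has this form throughout the section. The first lemma is a local, uniform version of a known bound on the densities of convex measures, cf.\ \cite{bobkov}.

\begin{lemma}\label{envelope} For each $L\geq1$ there is $M(L)\geq1$ with the following property. Let $\psi=\chi^{-(d+\alpha)}$, where $\chi:\R^d\to(0,\infty]$ is convex and $\chi(u)\leq1$ for $|u|\leq1/(2N)$. If $\int_{|u|\leq M(L)}\psi\leq L$ then
\[
\psi(u)\leq h_L(u):=M(L)(1+|u|)^{-d-\alpha},\quad u\in\R^d.
\]
\end{lemma}
\begin{proof} Let $B$ be the ball $\{|u|\leq1/(2N)\}$, let $M\geq1$ and assume $\int_{|u|\leq M}\psi\leq L$. If $\chi(u)\leq2$ at some point with $|u|=M$, then $\chi\leq2$ on the convex hull of $u$ and $B$, whose volume is at least $cM$. We fix $M$, depending on $L$, so large that this is impossible. Then $\chi>2$ on the sphere of radius $M$. As $\chi(0)\leq1$, convexity gives $\chi(u)\geq|u|/M$ for $|u|\geq M$.

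If $|u|\leq M$ and $\chi(u)=\varepsilon<1$, then $\chi\leq2\varepsilon$ on $(1-\varepsilon)u+\varepsilon B$, so $c\varepsilon^{-\alpha}\leq L$. Altogether, $\chi(u)\geq c(L)(1+|u|)$ everywhere. It remains to take $M(L)\geq M$ large enough.
\end{proof}

Now comes the tail estimate for the size. It will matter that it holds pointwise, with a majorant that does not depend on the target. Define
\[
G_{n,L}(x):=\sum_{k=1}^N\min\left\{h_n(x_k),\frac{1}{Lv(x)}\right\}\prod_{i\neq k}h_n(x_i),\qquad\ell(n,L):=\int G_{n,L}(x)\,dx.
\]
By dominated convergence, $\ell(n,L)\to0$ as $L\to\infty$, for each $n\geq1$.

\begin{lemma}\label{tail} Let $\sigma\in\mathcal{C}_\alpha$ and $n\geq1$.
\begin{itemize}
\item[(i)] If some standard $y$ has $\Vert y\Vert_\sigma\leq n$, then $\sigma\leq h_n$, and $\prod_i\sigma(x_i)\leq G_{n,L}(x)$ whenever $\Vert x\Vert_\sigma>L$.
\item[(ii)] There is $n_0\geq1$, independent of $\sigma$, such that $\sigma^{\otimes N}(\Vert x\Vert_\sigma\leq n_0)\geq1/2$.
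\end{itemize}
\end{lemma}
\begin{proof} By \eqref{hull}, Lemma \ref{envelope} applies to $\psi=n\sigma$ with $L=n$, so $\sigma\leq h_n$. If $\Vert x\Vert_\sigma>L$ then $\sigma(x_k)<1/(Lv(x))$ for some $k$. This proves (i).

Write $\sigma=\chi^{-(d+\alpha)}$. Some ensemble has finite size, so $\sigma$ is bounded by (i), and $m:=\inf\chi>0$. Let $K:=\{\chi<3m\}$ and pick $u_0$ with $\chi(u_0)\leq2m$. For $h\geq m$, convexity gives $\{\chi<h\}\subset u_0+(h/m)(K-u_0)$. Hence
\begin{equation}\label{level}
\mathrm{Leb}(\chi<h)\leq(h/m)^d\,\mathrm{Leb}(K),\qquad\mathrm{Leb}(K)\leq(3m)^{d+\alpha},
\end{equation}
the second bound being a consequence of $\int\sigma=1$. It follows that
\[
1=(d+\alpha)\int_m^\infty\mathrm{Leb}(\chi<h)h^{-d-\alpha-1}dh\leq Cm^{-d-\alpha}\mathrm{Leb}(K).
\]
By John's theorem \cite{john}, $K$ contains an open ellipsoid of volume at least $d^{-d}\mathrm{Leb}(K)$. It is the interior of $E_1(y)$ for some $y\in\Omega$, and it contains the walkers of $y$. So $\sigma_*(y)v(y)\geq cm^{-d-\alpha}\mathrm{Leb}(K)\geq1/n'$ for a constant $n'\geq1$. In coordinates where $y$ is standard, (i) gives $\sigma^{\otimes N}(\Vert x\Vert_\sigma>L)\leq\ell(n',L)$, and (ii) follows.
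\end{proof}

On each sublevel set of the size we have the following substitute for a minorization condition. Its constant deteriorates with the level.

\begin{lemma}\label{small} For each $n\geq1$,
\[
\iint_{\{\Vert x\Vert\leq n,\ \Vert y\Vert\leq n\}}(f(x)-f(y))^2\Pi(x)\Pi(y)\,dx\,dy\leq C(n)\mathcal{D}(f).
\]
\end{lemma}
\begin{proof} Take such a pair, in coordinates where $x$ is standard. Then $\pi\leq h_n$ and $\pi_*(x)\geq1/n$. With $\rho:=\max_i|y_i|$ we have $v(y)\leq C\rho^d$, so
\[
1/n\leq\pi_*(y)v(y)\leq C(n)(1+\rho)^{-\alpha}.
\]
Thus $\rho\leq C(n)$, and then both $\pi_*(y)$ and $v(y)$ are at least $c(n)$. We conclude that $(x,y)\in\mathcal{P}_{C(n)}$ and
\[
\Pi(x)\Pi(y)\leq C(n)\min\{\pi_*(x),\pi_*(y)\}^Nv(x)^{-N}.
\]
Both conclusions are affine invariant. Apply Lemma \ref{compare}.
\end{proof}

Next we treat ensembles in which the target is much higher at one walker than at another.

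\begin{lemma}\label{unbalanced} There is a constant $\Lambda\geq1$ such that $S_1:=\{x\in\Omega_+:\ \max_i\pi(x_i)>\Lambda\pi_*(x)\}$ satisfies
\[
\int_{S_1}f^2\,d\Pi\leq\frac14\Vert f\Vert_2^2+C\mathcal{D}(f).
\]
\end{lemma}
\begin{proof} Let $r$ be a large integer, $\varepsilon:=e^{-rb}$ and $\Lambda:=\varepsilon^{-(d+\alpha)N}$. As the graph is connected, $S_1$ is covered by the sets $S_{kj}:=\{x\in\Omega_+:\ \varphi(x_j)\leq\varepsilon\varphi(x_k)\}$, $k\sim j$.

Let $s_0:=0$ and let the increments $s_i-s_{i-1}$, $i=1,\ldots,r$, be independent and uniform on $[-b,-b/2]$. For $x\in S_{kj}$ put $x^i:=A_{kj}(s_i)x$. By convexity, $\Pi(x^i)\geq\Pi(x)$ for all $i$. The Cauchy--Schwarz inequality and the substitutions $y=x^{i-1}$ give
\[
E\int_{S_{kj}}(f(x)-f(x^r))^2\Pi(x)\,dx\leq C(r)\mathcal{D}(f).
\]
Moreover, $\varphi(x^r_k)\leq(e^{s_r}+\varepsilon)\varphi(x_k)\leq2e^{s_r}\varphi(x_k)$. Substituting $y=x^r$, we find
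\[
\int_{S_{kj}}f(x^r)^2\Pi(x)\,dx\leq(2e^{s_r})^{d+\alpha}e^{-ds_r}\Vert f\Vert_2^2\leq2^{d+\alpha}e^{-\alpha rb/2}\Vert f\Vert_2^2.
\]
Use $f(x)^2\leq2f(x^r)^2+2(f(x)-f(x^r))^2$, sum over $(k,j)$ and choose $r$ large enough.
\end{proof}

The remaining ensembles of large size are the main case. Such an ensemble is already extreme relative to the part of the target that it can reach in boundedly many moves. We send it to a typical sample from that part. By the tail estimate, the mass arriving in this way at any ensemble is only a small fraction of its equilibrium mass.

\begin{lemma}\label{drift} There is a constant $n_1\geq n_0$ such that $S_2:=\{x\in\Omega_+\setminus S_1:\ \Vert x\Vert>n_1\}$ satisfies
\[
\int_{S_2}f^2\,d\Pi\leq\frac14\Vert f\Vert_2^2+C\mathcal{D}(f).
\]
\end{lemma}
\begin{proof} Choose $L\geq1$ with $\ell(n_0,L)\leq1/16$. Set $M:=\max\{2M(L),\Lambda\}$ and $n_1:=\max\{n_0,\int h_L\}$. For $x\in S_2$ define the \emph{visible target}
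\[
\sigma^x(u):=\frac{\min\{\pi(u),M\pi_*(x)\}\,1_{E_M(x)}(u)}{p(x)},
\]
where $p(x)$ is the normalizing constant. This construction commutes with affine maps, and $\sigma^x\in\mathcal{C}_\alpha$. Since $x\notin S_1$, we have $\sigma^x(x_i)=\pi(x_i)/p(x)$ for all $i$. We claim that
\begin{equation}\label{extreme}
\Vert x\Vert_{\sigma^x}=\frac{p(x)}{\pi_*(x)v(x)}>L.
\end{equation}
Suppose not, and take $x$ standard. Lemma \ref{envelope} then applies to $\psi=\min\{\pi/\pi_*(x),M\}$ and gives $\psi\leq h_L<M$. Hence $\psi=\pi/\pi_*(x)$ and $\Vert x\Vert=\int\psi\leq n_1$, a contradiction.

Let $\nu_x$ be the density of $(\sigma^x)^{\otimes N}$ conditioned on $\{y:\ \Vert y\Vert_{\sigma^x}\leq n_0\}$. By Lemma \ref{tail}(ii) and $\sigma^x\leq\pi/p(x)$,
\[
\Pi(x)\nu_x(y)\leq2\,\Pi(y)\prod_{i=1}^N\sigma^x(x_i)\;1_{\{\Vert y\Vert_{\sigma^x}\leq n_0\}}.
\]
Fix $y\in\Omega$ and use coordinates in which it is standard. By \eqref{extreme} and Lemma \ref{tail}(i), applied to $\sigma^x$ for each $x$ separately, the right-hand side is at most $2\Pi(y)G_{n_0,L}(x)$. We obtain the affine invariant inequality
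\begin{equation}\label{inflow}
\int_{S_2}\Pi(x)\nu_x(y)\,dx\leq2\ell(n_0,L)\Pi(y)\leq\Pi(y)/8.
\end{equation}

We turn to the cost of this transport. Let $x\in S_2$ and $\nu_x(y)>0$. Then $y\in E_M(x)^N$, so $v(y)\leq Cv(x)$. By \eqref{extreme}, $p(x)\geq\pi_*(x)v(x)$. This implies $\sigma^x\leq M/v(x)$ and
\[
\frac{1}{n_0}\leq\frac{1}{\Vert y\Vert_{\sigma^x}}\leq\min\left\{\frac{\pi_*(y)}{\pi_*(x)},M\right\}\frac{v(y)}{v(x)}.
\]
Therefore $(x,y)\in\mathcal{P}_{Mn_0}$ and $\pi_*(y)\geq c\pi_*(x)$. It follows that
\[
\Pi(x)\nu_x(y)\leq\Lambda^N\pi_*(x)^N\cdot2M^Nv(x)^{-N}\leq C\min\{\pi_*(x),\pi_*(y)\}^Nv(x)^{-N}.
\]
Integrate $f(x)^2\leq2f(y)^2+2(f(x)-f(y))^2$ against $1_{S_2}(x)\Pi(x)\nu_x(y)\,dx\,dy$. The first term is bounded by \eqref{inflow} and the second by Lemma \ref{compare}.
\end{proof}

We combine the local inequality with the estimates outside the small set in the usual way, cf.\ \cite{bbcg}.

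\begin{proof}[Proof of Theorem \ref{poincare}.] Let $S_0:=\{\Vert x\Vert\leq n_1\}$. By Lemma \ref{tail}(ii), $\Pi(S_0)\geq1/2$. Subtracting a constant, we may assume $\int_{S_0}f\,d\Pi=0$. Then Lemma \ref{small} gives
\[
\int_{S_0}f^2\,d\Pi=\frac{1}{2\Pi(S_0)}\iint_{S_0\times S_0}(f(x)-f(y))^2\Pi(x)\Pi(y)\,dx\,dy\leq C\mathcal{D}(f).
\]
The sets $S_0,S_1,S_2$ cover $\Omega_+$. Lemmas \ref{unbalanced} and \ref{drift} now yield $\Vert f\Vert_2^2\leq\frac12\Vert f\Vert_2^2+C\mathcal{D}(f)$, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of \eqref{aldi}.] Again we may assume $\pi\in\mathcal{C}_\alpha$. Take $a=2$ and the complete graph. The derivative of $f(A_{kj}(s)x)$ in $s$ is the function $(x_k-x_j)\cdot\nabla_kf$ evaluated at $A_{kj}(s)x$. For $s'$ between $0$ and $s$, convexity gives $\Pi(A_{kj}(s')x)\geq\min\{\Pi(x),\Pi(A_{kj}(s)x)\}$. By the Cauchy--Schwarz inequality and a change of variables,
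\[
\mathcal{D}(f)\leq C\sum_{k\neq j}\int\big((x_k-x_j)\cdot\nabla_kf\big)^2d\Pi.
\]
Now use $(x_k-x_j)(x_k-x_j)^T\leq2\Sigma(x)$ and \eqref{goal}.
\end{proof}

\section{Proofs of ergodicity I}\label{erg1}

We return to a general $\pi$ satisfying Assumption \ref{convex}. To pass to sweeps, we first keep the spectrum away from $-1$ by means of odd cycles, as in \cite{ds}.

\begin{lemma}\label{odd} There is $\kappa=\kappa(d,a)\in(0,1)$ such that the spectrum of each $P_{kj}$, and hence of each $P_k$, lies in $[-1+\kappa,1]$.
\end{lemma}
\begin{proof} Write $A=A_{kj}$ and let $\varrho(x)$ be the probability of rejection at $x$. Then
\begin{equation}\label{plus}
\langle f,(I+P_{kj})f\rangle\geq2\int\varrho f^2d\Pi+c\int_{-b}^b\int(f(x)+f(A(s)x))^2\min\{\Pi(x),\Pi(A(s)x)\}\,dx\,ds.
\end{equation}
Let $J(x):=\{s\in[0,b]:\ \Pi(A(s)x)\geq a^{-d}\Pi(x)/2\}$. Proposals with $s\in[0,b]\setminus J(x)$ are rejected with probability at least $1/2$. So $\varrho(x)\geq c$ if $\mathrm{Leb}(J(x))\leq b/2$. For the other $x$, use
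\[
\tfrac43f(x)^2\leq(f(x)+f(A(s)x))^2+(f(A(s)x)+f(A(s')x))^2+(f(A(s')x)+f(x))^2.
\]
Multiply by $\Pi(x)$ and integrate over $s,s'\in J(x)$ and over these $x$. At all three points $\Pi$ is at least $c\Pi(x)$, and $|s-s'|\leq b$. After the substitution $y=A(s)x$ in the middle term, each term is bounded by a multiple of the double integral in \eqref{plus}. Thus $\Vert f\Vert_2^2\leq C\langle f,(I+P_{kj})f\rangle$, with $C$ depending only on $d$ and $a$.
\end{proof}

The next lemma is a variant of the ``solidarity'' of random and deterministic scans, proved for Gibbs samplers in \cite{clm}.

\begin{lemma}\label{solid} Let $Q_1,\ldots,Q_m$ be $\Pi$-reversible kernels with spectra in $[-1+\kappa,1]$. Assume that $\sum_i\langle f,(I-Q_i)f\rangle\geq\gamma_0\Var(f)$ for all $f$. Then, for $f$ with mean zero,
\[
\Vert Q_m\cdots Q_1f\Vert_2^2\leq\left(1-\frac{\kappa\gamma_0}{10m^2}\right)\Vert f\Vert_2^2.
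\]
\end{lemma}
\begin{proof} Set $\mathcal{E}_i(g):=\langle g,(I-Q_i)g\rangle$, $f_0:=f$, $f_i:=Q_if_{i-1}$ and $S:=\sum_i\mathcal{E}_i(f_{i-1})$. For $\lambda\in[-1+\kappa,1]$ we have
\begin{equation}\label{scalar}
\kappa(1-\lambda)\leq1-\lambda^2\leq2(1-\lambda),\qquad(1-\lambda)^2\leq2(1-\lambda).
\end{equation}
Hence $\Vert f\Vert_2^2-\Vert f_m\Vert_2^2\geq\kappa S$ and $\Vert f-f_i\Vert_2^2\leq2mS$ for all $i$. Also, $\mathcal{E}_i(f)\leq2\mathcal{E}_i(f_{i-1})+4\Vert f-f_{i-1}\Vert_2^2$. Summing over $i$ gives $\gamma_0\Vert f\Vert_2^2\leq10m^2S$.
\end{proof}

Finally, we need to know that a bounded number of sweeps has a smoothing effect.

\begin{lemma}\label{smooth} There are $r\in\mathbb{N}$, a choice of partners for the $q:=rN$ updates in $r$ sweeps, and a compact box $\mathcal{T}\subset(-b,0)^q$ of positive volume with the following property. Let $A(\mathbf{s})$ be the product of the corresponding moves, with parameters $\mathbf{s}=(s_1,\ldots,s_q)$. For every $x\in\Omega$, the image of Lebesgue measure on $\mathcal{T}$ under $\mathbf{s}\mapsto A(\mathbf{s})x$ has density at most $Cv(x)^{-N}$.
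\end{lemma}
\begin{proof} Take the sequence of edges from Lemma \ref{generate} and use its $i$th edge in the $i$th sweep. Choose the remaining partners arbitrarily. Setting their parameters to zero, we see that $\mathbf{s}\mapsto A(\mathbf{s})$ has a surjective differential somewhere. This map is real analytic, so it is a submersion on a dense open set. Choose $\mathcal{T}$ inside that set. The image of Lebesgue measure on $\mathcal{T}$ in $\mathbb{A}$ then has bounded density and bounded support, and (F2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sweep}.] Theorem \ref{poincare} and Lemmas \ref{odd} and \ref{solid} give \eqref{contr}. Duality and the Cauchy--Schwarz inequality give \eqref{warm}.

Let $x\in\Omega_+$. The moves in Lemma \ref{smooth} have negative parameters, so they keep all walkers in the convex set $\{\pi>0\}$ and are accepted with positive probability. Hence $P^r(x,\cdot)$ dominates a non-zero measure with a bounded density with respect to $\Pi$. By \eqref{warm}, $\liminf_tP^t(x,B)>0$ whenever $\Pi(B)>0$. So $P$ is $\Pi$-irreducible and aperiodic. An irreducible and aperiodic chain with a spectral gap in $L^2$ is geometrically ergodic, see \cite{km}. This is the last statement.
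\end{proof}

\begin{proof}[Proof of Theorem \ref{many}.] In this proof constants do not depend on $N$. Let $N=2m$, call the two parts red and blue, and put $n:=d+1$. By Theorem \ref{sweep} we may assume $m\geq4n$. Set $p:=\lfloor m/(4n)\rfloor\geq m/(8n)$.

Let $Q_1$ be the product of the $P_k$ over the red walkers and $Q_2$ that over the blue ones. As in \cite{emcee}, the red walkers are numbered first, so $P=Q_1Q_2$. Moves of distinct walkers of the same colour commute. Hence $Q_1$ and $Q_2$ are reversible, with spectra in $[-1+\kappa,1]$. The same holds for $P_{\mathcal{M}}:=\prod_{(k,j)\in\mathcal{M}}P_{kj}$ when $\mathcal{M}$ is a matching directed from one colour to the other.

Draw the partners of all red walkers. The number of distinct partners is at most $m$ and has mean at least $m/2$. So it is at least $m/4\geq p$ with probability at least $1/3$. On this event, select $p$ of the partners at random and, for each of them, one of the red walkers that chose it, also at random. By symmetry, the resulting $\mathcal{M}$ is uniformly distributed among the red-to-blue matchings with $p$ edges. The other red moves are contractions of $L^2(\Pi)$ commuting with $P_{\mathcal{M}}$. Jensen's inequality therefore gives
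\[
\Vert f\Vert_2^2-\Vert Q_1f\Vert_2^2\geq\tfrac13E\left[\Vert f\Vert_2^2-\Vert P_{\mathcal{M}}f\Vert_2^2\right].
\]
By \eqref{scalar},
\begin{equation}\label{match}
E\Vert f-P_{\mathcal{M}}f\Vert_2^2\leq C\langle f,(I-Q_1)f\rangle.
\end{equation}
The same holds for blue-to-red matchings, with $Q_2$ in place of $Q_1$.

Now choose uniformly at random $p$ disjoint clusters, each an ordered list of $n$ red and $n$ blue walkers. Let $\mathcal{I}$ be their union and let $E_{\mathcal{I}}$ denote integration over the walkers in $\mathcal{I}$ with respect to $\pi$. For each of the $2n^2$ directed edges $e$ of the complete bipartite graph on $n+n$ vertices, the copies of $e$ in the clusters form a uniformly distributed matching $\mathcal{M}_e$ with $p$ edges. Put $T:=\prod_eP_{\mathcal{M}_e}$, in a fixed order.

The operator $T$ is a tensor product over the clusters. By Theorem \ref{poincare} for $2n\geq d+2$ walkers and by Lemma \ref{solid}, each factor has norm at most $1-c$ on functions with mean zero. So $T$ is the identity on the range of $E_{\mathcal{I}}$ and has norm at most $1-c$ on its kernel. Telescoping, we get
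\[
c\Vert f-E_{\mathcal{I}}f\Vert_2\leq\Vert f-Tf\Vert_2\leq\sum_e\Vert f-P_{\mathcal{M}_e}f\Vert_2.
\]
Let $f=\sum_Jf_J$ be the orthogonal decomposition of \cite{es}, indexed by sets $J$ of walkers. Then $\Vert f-E_{\mathcal{I}}f\Vert_2^2=\sum_{J\cap\mathcal{I}\neq\emptyset}\Vert f_J\Vert_2^2$. Each walker belongs to $\mathcal{I}$ with probability $pn/m\geq1/8$, so the mean of this sum is at least $\Var(f)/8$. Together with \eqref{match}, this shows that
\[
\Var(f)\leq C\langle f,(I-Q_1)f\rangle+C\langle f,(I-Q_2)f\rangle.
\]
Apply Lemma \ref{solid} to these two kernels.
\end{proof}

\section{Proofs of ergodicity II}\label{erg2}

A chain started from a point has a singular law at first. We show that it acquires a density after a time with exponential tails. We then control, as in \cite{gr}, how extreme the environment can become up to that time.

Let $\pi_0=e^{-U}$ with $U$ convex. After a dilation we may assume $\inf U=0$. Set
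\[
F(x):=\sum_{i=1}^NU(x_i)\geq0.
\]
By \eqref{acc}, a proposal that changes $F$ by $u$ is accepted with a probability between $c\min\{1,e^{-u}\}$ and $Ce^{-u}$. Take $r$, $q$, $\mathcal{T}$ and the partners from Lemma \ref{smooth}. Divide time into \emph{blocks} of $r+1$ sweeps, and let $\xi_i$ be the ensemble after $i$ blocks, $\xi_0=x$.

\begin{lemma}\label{block} There are constants $\theta\in(0,1/4]$, $\lambda<1$ and an event $\mathcal{R}$, determined by the first block, such that for every $x\in\Omega_+$:
\begin{itemize}
\item[(i)] the measure $\Pr(\xi_1\in\cdot\,,\mathcal{R})$ has density at most $Ce^{F(x)}v(x)^{-N}$ with respect to $\Pi$;
\item[(ii)] $E[e^{\theta F(\xi_1)}1_{\mathcal{R}^c}]\leq\lambda e^{\theta F(x)}$.
\end{itemize}
\end{lemma}
\begin{proof} Constants $0<H_1<\cdots<H_q$ will be chosen below. Let $\mathcal{R}$ be the event that the first $q$ updates use the prescribed partners, that their parameter vector lies in $\mathcal{T}$, and that for each $i\leq q$ the $i$th proposal is accepted and raises $F$ by at most $H_i$. On $\mathcal{R}$, the ensemble after $r$ sweeps has Lebesgue density at most $Cv(x)^{-N}$ and lies in $\{\Pi\geq ce^{-F(x)}\}$. A further sweep preserves upper bounds on densities with respect to $\Pi$. This proves (i).

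Let $Y$ be the sum of the positive parts of the increments of $F$ over the updates of the block. Given the past, each increment exceeds $u$ with probability at most $Ce^{-u}$. Hence $E[e^{Y/2}]\leq C$ and $E[Y]\leq C_1$ for some constant $C_1$. Let $Z\in[0,H_q]$ be the largest decrease of $F$ in a single update of the block, truncated at $H_q$. Then $F(\xi_1)-F(x)\leq Y-Z$. We show that the $H_i$ can be chosen so that, for every $x\in\Omega_+$,
\begin{equation}\label{dicho}
\Pr(\mathcal{R})\geq ce^{-H_1-\cdots-H_q}\quad\mbox{or}\quad E[Z]\geq C_1+1.
\end{equation}
Until this is done, constants do not depend on the $H_i$.

For $\mathbf{s}\in\mathcal{T}$, follow the path from $x$ along which all the prescribed moves are accepted. It stays in $\Omega_+$. Let $\iota(\mathbf{s})$ be the first $i$ such that the $i$th move raises $F$ by more than $H_i$, and $\iota(\mathbf{s}):=\infty$ if there is none. One of the $q+1$ values of $\iota$ is taken on a set of measure at least $\mathrm{Leb}(\mathcal{T})/(q+1)$. If this value is $\infty$, the first alternative in \eqref{dicho} holds.

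Suppose that the value is $i\leq q$. Let $k$ be the walker of the $i$th update and $j$ its prescribed partner. The prescribed move takes walker $k$ to a point between walkers $k$ and $j$. By convexity, it can raise $F$ by more than $H_i$ only from an ensemble $y$ with
\[
U(y_j)>U(y_k)+H_i.
\]
So the chain is at such an ensemble just before the $i$th update with probability at least $ce^{-H_1-\cdots-H_{i-1}}$. From there on we let it run freely. The update of walker $k$ raises $U(y_k)$ by at most a constant $C_2$ with probability at least $1/2$. Walker $j$ is next updated within the block, before walker $k$ moves again. Let $H_i>C_2$. With probability at least $c$, walker $j$ picks the partner $k$ and a parameter in $[-b,-b/2]$, and the move is accepted. By convexity, this lowers $F$ by at least $(1-e^{-b/2})(H_i-C_2)$. Therefore
\[
E[Z]\geq c(H_i-C_2)e^{-H_1-\cdots-H_{i-1}}.
\]
Choosing $H_1,H_2,\ldots,H_q$ successively large enough, we obtain \eqref{dicho}.

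For $\theta\leq1/4$, Taylor's formula gives
\[
E\left[e^{\theta(Y-Z)}1_{\mathcal{R}^c}\right]\leq1+\theta(C_1-E[Z])+C\theta^2-e^{-\theta H_q}\Pr(\mathcal{R}).
\]
If $\theta$ is a small enough constant, this is at most $1-\theta/2$ in both cases of \eqref{dicho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}.] Let $\tau$ be the first $i\geq0$ such that the event of Lemma \ref{block} occurs in the block starting from $\xi_i$. By the Markov property,
\[
E\left[e^{\theta F(\xi_i)}1_{\{\tau\geq i\}}\right]\leq\lambda^ie^{\theta F(x)}.
\]
Fix $m\in\mathbb{N}$ and let $\mathcal{G}:=\{\tau<m,\ F(\xi_\tau)\leq m\}$. Since $F\geq0$, Markov's inequality yields
\[
\Pr(\mathcal{G}^c)\leq\left(\lambda^m+\frac{e^{-\theta m}}{1-\lambda}\right)e^{\theta F(x)}.
\]
Applying \eqref{vol} to the inverse moves, we also have $\max_{i\leq m}1/v(\xi_i)\leq e^{Cm}/v(x)$. Sum the bound of Lemma \ref{block}(i) over the possible values of $\tau$. It follows that $\Pr(\xi_m\in\cdot\,,\mathcal{G})$ has a density $h\leq Ce^{Cm}v(x)^{-N}$ with respect to $\Pi$. As $\Vert h\Vert_2^2\leq\sup h$, we get from \eqref{warm}, for $t\geq(r+1)m$,
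\[
\dtv(P^t(x,\cdot),\Pi)\leq Ce^{\theta F(x)-cm}+Ce^{Cm}v(x)^{-N/2}(1-\gamma)^{t-(r+1)m}.
\]
Take $m=\lfloor\varepsilon t\rfloor$ with a small constant $\varepsilon>0$. Then
\begin{equation}\label{almost}
\dtv(P^t(x,\cdot),\Pi)\leq C\left(e^{F(x)/4}+v(x)^{-N/2}\right)e^{-ct}.
\end{equation}

It remains to express the prefactor through the size. Let $u:=\max_iU(x_i)\geq0$, so that $\Vert x\Vert\geq ce^u/v(x)$. In particular, $1/v(x)\leq C\Vert x\Vert$. Apply \eqref{level} to $\pi_0$ with $\alpha=d$, that is, with $\chi=e^{U/(2d)}$ and $\inf\chi=1$. Together with \eqref{hull}, it gives
\[
v(x)\leq C\,\mathrm{Leb}(\conv(x))\leq Ce^{u/2}.
\]
Hence $e^{u/2}\leq C\Vert x\Vert$ and $e^{F(x)/4}\leq e^{Nu/4}\leq C\Vert x\Vert^{N/2}$. The right-hand side of \eqref{almost} is thus at most $C\Vert x\Vert^{N/2}e^{-ct}$. The left-hand side is at most $1$, so we may raise this bound to the power $2/N$, which gives the theorem.
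\end{proof}

\end{document}
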